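\documentclass[11pt]{article}
\usepackage[a4paper, total={5.5in, 9in}]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\F}{\mathbb{F}}

\title{Automorphism groups of Cayley graphs of symmetric and alternating groups with arbitrary generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be $S_n$ or $A_n$, with $n\geq 25$, and let $T$ be an arbitrary inverse-closed generating set. We prove that $\Cay(G,T)$ fails to be normal precisely when it arises from one of five constructions, three of which force $4$-cycles. In particular, a connected Cayley graph of $A_n$ without $4$-cycles is normal, whatever its valency, unless it is a coset graph of $A_{n+k}$ with respect to a sharply $k$-transitive subgroup, where $1\leq k\leq 3$. In either case it determines its generating set up to conjugacy. We also find all generating sets of $3$-cycles with a nonnormal Cayley graph. In contrast with the theorem of Gijswijt and de Meijer on transpositions, they form a large family.
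\end{abstract}

\section{Introduction}
Let $G$ be a finite group, and let $T$ be a generating set of $G$ that is closed under inversion and does not contain the identity $\id$. The \emph{Cayley graph} $\Gamma=\Cay(G,T)$ has vertex set $G$, and $x$ is adjacent to $tx$ for every $t\in T$. Right multiplication embeds $G$ in $\Aut(\Gamma)$, and we identify $G$ with its image. Following Xu~\cite{Xu}, we call $\Gamma$ \emph{normal} when this subgroup is normal. In that case
\[
\Aut(\Gamma)=G\rtimes\Aut(G,T),
\]
where $\Aut(G,T)$ is the stabilizer of $T$ in $\Aut(G)$, see~\cite{Godsil}. So the automorphism group of a normal Cayley graph can be read off from $T$, and the basic problem is to find the sets $T$ for which normality fails.

For $G=S_n$, much of the work concerns transpositions. After results of Feng~\cite{Feng} and Ganesan~\cite{Ganesan}, Gijswijt and de Meijer~\cite{GdM} proved that for $n\geq 5$ the only generating set of transpositions with a nonnormal Cayley graph is the set of all transpositions. Their proof rests on the short relations between transpositions.

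Results on other generating sets of $S_n$ and $A_n$ mostly assume extra symmetry or small valency. Unions of conjugacy classes are treated by Cao, Lv and Xia~\cite{CLX}. Liebeck, Praeger and Saxl~\cite{LPS10} determine the primitive groups with a regular almost simple subgroup, and Xia~\cite{Xia17} the quasiprimitive groups with a transitive alternating subgroup. For valencies three and four, see~\cite{FLWX,XFWX,Tet}. For an arbitrary generating set of a simple group, the main structure theorem is due to Fang, Praeger and Wang~\cite{FPW}. It describes $\Aut(\Gamma)$ modulo a maximal intransitive normal subgroup, but leaves that subgroup undetermined.

We describe all sources of nonnormality for $S_n$ and $A_n$, with no assumption on $T$. Let $X$ be a finite group containing $G$. We say that $T$ \emph{extends to $X$, with stabilizer $H$}, if $H$ is a core-free subgroup of $X$ such that
\[
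X=HG,\qquad H\cap G=1,\qquad HT=TH.
\]
Then $\Gamma$ is the coset graph of $X$ defined by $H$ and $HTH$. We write $T_0$ and $T_1$ for the sets of even and odd elements of $T$.

\begin{theorem}\label{Thm:Main}
Let $n\geq 25$ and let $G$ be $A_n$ or $S_n$. Then $\Cay(G,T)$ is not normal if and only if at least one of the following holds.
\begin{itemize}
\item[\textup{(a)}] $T$ is a union of conjugacy classes of $G$.
\item[\textup{(b)}] $G=S_n$, and there are distinct $a,b\in S_n$ of the same parity such that $aT_0a^{-1}=bT_0b^{-1}=T_0$ and $bT_1a^{-1}=T_1$.
\item[\textup{(c)}] $T$ extends to a group $NG$ with normal subgroup $N=A_{n+k}$, where $k\in\{1,2,3\}$ and $A_n$ lies in $N$ as the pointwise stabilizer of $k$ points.
\item[\textup{(d)}] $T$ extends to a group $NG$ with normal subgroup $N=A_n\times A_n$, where $A_n$ lies in $N$ as the diagonal.
\item[\textup{(e)}] $T$ extends to a group $NG$ whose normal subgroup $N$ is a direct power of a simple group, possibly of prime order, and the stabilizer contains a nontrivial normal subgroup of $N$.
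\end{itemize}
\end{theorem}

The exception in~\cite{GdM} is of type (a). For $G=A_n$, type (c) says that $HT=TH$ for a sharply $k$-transitive subgroup $H$ of $A_{n+k}$; the graphs of~\cite{CXZ,Xia21} are examples. An example of type (d) is the Cartesian product of $K_n$ with a connected coset graph of $A_n$ with respect to a regular subgroup. Type (e) includes lexicographic products such as $\Gamma'[2K_1]$. It is a construction with free parameters, and we do not reduce it to a list of graphs. It can, however, be detected by the following necessary condition on $T$.

\begin{proposition}\label{Prop:Local}
In case \textup{(a)} the graph contains a $4$-cycle, and in case \textup{(d)} it contains $K_{5,5}$. In case \textup{(e)} there are subgroups $Q\leq K<G$ such that
\begin{itemize}
\item[\textup{(i)}] $|T\cap Qg|=|T\cap gQ|$ for all $g\in G$;
\item[\textup{(ii)}] for every $t\in T\setminus K$, the edge $\{\id,t\}$ lies in a subgraph $K_{r,r}$ with one side in $Q$ and the other in $Qt$.
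\end{itemize}
Here $r=5$ if $N$ is nonabelian. If $N$ is a $p$-group, then so is $Q$, and $r=p$.
\end{proposition}

For graphs without $4$-cycles, this settles the normality problem at all valencies simultaneously. For $A_n$ it also settles the isomorphism problem.

\begin{corollary}\label{Cor:Girth}
Let $n\geq 25$, let $G$ be $A_n$ or $S_n$, and suppose that $\Gamma=\Cay(G,T)$ has no $4$-cycle.
\begin{itemize}
\item[\textup{(i)}] $\Gamma$ is not normal if and only if \textup{(b)} or \textup{(c)} holds.
\item[\textup{(ii)}] If \textup{(b)} fails, then $\Aut(\Gamma)$ has a subgroup $A_{n+k}\times C$ of index at most two, where $0\leq k\leq 3$ and $C$ consists of left multiplications.
\item[\textup{(iii)}] If $G=A_n$, then $\Cay(A_n,T')\cong\Gamma$ if and only if $T'$ is conjugate to $T$ in $S_n$.
\end{itemize}
\end{corollary}

The theorem also gives exact answers for graphs with many $4$-cycles. We show this for $3$-cycles, which play the role of transpositions in $A_n$. Say that a set $T$ of $3$-cycles \emph{splits} if there are a partition of $[n]=\{1,\dots,n\}$ into parts $U_1,\dots,U_r$, with $r\geq 2$, and $2$-subsets $P_i\subseteq U_i$, such that:
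\begin{itemize}
\item for each $i$, the transposition with support $P_i$ normalizes $T$;
\item each element of $T$ is supported either in one part, or in a set $P_i\cup P_j$ all eight of whose $3$-cycles belong to $T$.
\end{itemize}

\begin{corollary}\label{Cor:Three}
Let $n\geq 25$ and let $T$ be an inverse-closed set of $3$-cycles generating $A_n$. Then $\Cay(A_n,T)$ is not normal if and only if $T$ consists of all $3$-cycles or $T$ splits.
\end{corollary}

Our proofs depend on the classification of finite simple groups, and the bound $25$ is not optimized. Two of the ideas are familiar from work on special valencies. Complete bipartite subgraphs arising from an abelian normal subgroup that is not semiregular go back to Praeger and Xu~\cite{PX}. The comparison of module dimensions with Sylow orders is used, for instance, in~\cite{FLWX}. That comparison alone does not exclude the natural module in characteristic two or its central extensions, and we need separate arguments for these.

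Section~\ref{Sec:Prelim} collects preliminary results. Theorem~\ref{Thm:Main} and Proposition~\ref{Prop:Local} are proved in Section~\ref{Sec:Proof}, and the corollaries in Section~\ref{Sec:Cor}.

\section{Cayley graphs of $S_n$ and $A_n$}\label{Sec:Prelim}
From now on, $n\geq25$, $G\in\{A_n,S_n\}$, $\Gamma=\Cay(G,T)$ and $Y=\Aut(\Gamma)$. The letters (a)--(e) refer to Theorem~\ref{Thm:Main}. Groups act on the right. To distinguish it from conjugation, we write $x\cdot y$ for the image of a vertex $x$ under $y\in Y$. Thus $x\cdot g=xg$ for $g\in G$. For components and the generalized Fitting subgroup we refer to~\cite{Asch}.

\subsection{Preliminaries on \boldmath$\Aut(\Gamma)$}
For $a\in G$, let $\lambda_a$ be the map $x\mapsto a^{-1}x$. These maps form a regular group $\Lambda$, which is the centralizer of $G$ in $\Sym(G)$. We have $\lambda_a\in Y$ if and only if $T^a=T$. Hence (a) is equivalent to $\Lambda\leq Y$.

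Call a subgroup $N\leq Y$ \emph{invariant} if $G$ normalizes it. The orbits of $N$ are then blocks for $G$, so they are the right cosets of a subgroup $Q=\id\cdot N$. Call $N$ \emph{faithful} if it acts faithfully on $Q$, that is, if $N_{\id}$ contains no nontrivial normal subgroup of $N$.

Suppose that $X=HG$, where $H$ is core-free and $H\cap G=1$. Identifying $x\in G$ with $Hx$ makes $X$ a permutation group on $G$ with $X_{\id}=H$. This group preserves adjacency if and only if $H$ preserves the neighborhood $T$ of $\id$, that is, if and only if $TH=HT$. So the groups to which $T$ extends are exactly the groups between $G$ and $Y$. In particular, (e) says that some invariant direct power of a simple group is not faithful.

\begin{lemma}\label{Lem:Centralizer}
Condition \textup{(b)} holds if and only if $C_Y(A_n)\not\leq\Lambda$.
\end{lemma}
\begin{proof}
We may assume $G=S_n$. A permutation of $G$ commuting with $A_n$ has the form $x\mapsto ax$ on even elements and $x\mapsto bx$ on odd elements, where $a$ and $b$ have the same parity. It lies in $Y$ if and only if the equations in (b) hold, and it lies in $\Lambda$ if and only if $a=b$.
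\end{proof}

\begin{lemma}\label{Lem:Biclique}
Let $\{x,y\}$ be an edge, and let $B\leq Y_x$ and $B'\leq Y_y$ centralize each other. Then every vertex of $x\cdot B'$ is adjacent to every vertex of $y\cdot B$.
\end{lemma}
\begin{proof}
For $b\in B$ and $b'\in B'$, the element $bb'=b'b$ maps $\{x,y\}$ to $\{x\cdot b',y\cdot b\}$.
\end{proof}

\begin{lemma}\label{Lem:Unfaithful}
Let $N$ be invariant and $Q=\id\cdot N$. Then Proposition~\ref{Prop:Local}\textup{(i)} holds. If $N$ is a direct power of a simple group and is not faithful, then Proposition~\ref{Prop:Local}\textup{(ii)} holds for some $K$ with $Q\leq K<G$.
\end{lemma}
\begin{proof}
As $Q$ and $Qg$ are orbits of $N$, every vertex of $Q$ has $|T\cap Qg|$ neighbors in $Qg$, and every vertex of $Qg$ has $|Tg\cap Q|=|T\cap gQ|$ neighbors in $Q$. Double counting gives (i).

Let $W\neq1$ be the kernel of $N$ on $Q$, and put $K=N_G(W)$. The kernel on $Qg$ is $W^g$, so $Q\leq K<G$. For $t\in T\setminus K$, neither of $W$ and $W^t$ contains the other. If $N$ is abelian, put $B=W$ and $B'=W^t$. Otherwise, choose simple direct factors $B\leq W$ and $B'\leq W^t$ of $N$ with $B\not\leq W^t$ and $B'\not\leq W$. In both cases $B$ and $B'$ commute and are normal in $N$. Hence all orbits of $B$ on $Qt$ and of $B'$ on $Q$ are nontrivial, so they have length at least $r$. Now apply Lemma~\ref{Lem:Biclique}.
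\end{proof}

\begin{lemma}\label{Lem:Faithful}
If \textup{(e)} fails, then every invariant abelian subgroup is semiregular, and every invariant central product of quasisimple groups is faithful.
\end{lemma}
\begin{proof}
Let $N$ be invariant and abelian. If an element of prime order $p$ fixes a vertex, then $\{y\in N:y^p=1\}$ is not faithful, and (e) holds.

Now let $N$ be an invariant central product of quasisimple groups, with nontrivial kernel on $\id\cdot N$. This kernel meets $Z(N)$ trivially, so it contains a component $L$ of $N$, and $L$ is simple. The $G$-conjugates of $L$ generate a direct power of $L$ that is not faithful, and again (e) holds.
\end{proof}

Note that if a central product $N$ of quasisimple groups is faithful, then the image of $N_{\id}$ in $N/Z(N)$ contains no simple direct factor. Indeed, a perfect subgroup of $N_{\id}Z(N)$ lies in $N_{\id}$.

The next observation will rule out central extensions.

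\begin{lemma}\label{Lem:Sign}
Let $t\in G$ be an involution. There is no $y\in Y$ with $y^t=y\lambda_t$.
\end{lemma}
\begin{proof}
Otherwise $t^y=\lambda_tt$. But $\lambda_tt$ fixes $\id$, whereas $t$ fixes no vertex.
\end{proof}

\subsection{Preliminaries on symmetric and alternating groups}
\begin{theorem}\label{Thm:Fact}
Let an almost simple group be the product of two subgroups, neither of which contains the socle.
\begin{itemize}
\item[\textup{(i)}] If one factor is isomorphic to $A_n$ or $S_n$, with $n\geq25$, then the socle is alternating.
\item[\textup{(ii)}] If the socle is $A_m$ with $m\geq 11$, then for some $1\leq k\leq5$, one factor lies between $A_{m-k}$ and $S_{m-k}\times S_k$, and the other is $k$-homogeneous on the $m$ points.
\end{itemize}
\end{theorem}
Part (ii) is \cite[Theorem~D]{LPS90}. Part (i) is contained in the classification of factorizations of almost simple groups: see~\cite{HLS,Giudici} for exceptional and sporadic socles and~\cite{LX19,LX22,GLWX} for classical socles. Alternating factors are treated separately in~\cite{Xia17}.

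We also use the following known facts. Let $D$ be the \emph{fully deleted permutation module} over $\F_2$. It consists of the vectors of even weight in $\F_2^n$, taken modulo the all-ones vector if $n$ is even.
\begin{itemize}
\item[(F1)] There is a prime $p_0$ with $n/2<p_0\leq n-5$. (Take $19$ or $29$ for $n<50$, and use~\cite{Nagura} otherwise.) By Jordan's theorem, a subgroup of $S_n$ of order divisible by $p_0$ that has an orbit $\Omega$ of length at least $n-1$ contains $\Alt(\Omega)$.
\item[(F2)] The only faithful $2$-homogeneous action of $G$ is the natural one. The only $4$-homogeneous group of degree $m\geq 25$ not containing $A_m$ is $\mathrm{P\Gamma L}_2(32)$, of degree $33$ and order $33\cdot32\cdot31\cdot5$. See~\cite{Cameron,Kantor}.
\item[(F3)] In a primitive group of degree $n$ not containing $A_n$, every nonidentity element moves at least $2(\sqrt n-1)\geq8$ points~\cite{LS}.
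\item[(F4)] An irreducible $\F_pG$-module on which $A_n$ acts nontrivially has dimension at least $n-2$. If $p=2$ and the dimension is less than $n(n-5)/4$, then the module is $D$; see~\cite[Theorems~6 and~7]{James}. As $D$ is absolutely irreducible, the dot product is its only nonzero invariant bilinear form.
\item[(F5)] The Schur multiplier of $A_n$ has order two. In a double cover of $S_n$ containing $2.A_n$, lifts of disjoint transpositions anticommute, and the Klein four-group on four points lifts to a quaternion group.
\end{itemize}

\begin{lemma}\label{Lem:Index}
Let $L$ be a nonabelian simple group, let $\ell\geq 1$, and let $U\leq L^\ell$ contain none of the $\ell$ direct factors. Then $|L^\ell:U|$ does not divide $\ell!$.
\end{lemma}
\begin{proof}
Let $I$ be the set of coordinates in which $U$ projects onto $L$, and $J$ its complement. By Scott's lemma, the projection $U_I$ of $U$ to $L^I$ is a direct product of diagonal copies of $L$ with disjoint supports. The projection to $L^J$ has no composition factor $L$, so $U_I\leq U$ by Goursat's lemma. Hence each diagonal involves at least two coordinates. It follows that $|L^\ell:U|$ is divisible by
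\[
d=|L|^{j}\prod_{i\in J}d_i,\qquad 2j+|J|\geq \ell,
\]
where each $d_i$ is the index of a proper subgroup of $L$. Suppose that $d$ divides $\ell!$. Then the exponent of each prime $p$ in $d$ is less than $\ell/(p-1)$.

Let $\mu$ be the minimum of $\sqrt{|L|}$ and the indices of the proper subgroups of $L$. Every prime divisor $p$ of $|L|$ is at most $\mu$, since $L$ acts faithfully on the cosets of any proper subgroup and has more than $p$ Sylow $p$-subgroups. As $d\geq\mu^\ell$, we get
\begin{equation}\label{Eq:Mu}
\mu<\prod_{p\mid |L|}p^{1/(p-1)}\leq\prod_{p\leq\mu}p^{1/(p-1)}.
\end{equation}
For $x\geq32$, the estimate \cite[(3.23)]{RS} gives
\[
\sum_{p\leq x}\frac{\log p}{p-1}<\log x-0.57+\frac1{\log x}<\log x.
\]
For $x=7,11,13,17,19,23,29,31$, the product $\prod_{p\leq x}p^{1/(p-1)}$ is less than $8,10,12,14,16,19,21,24$, respectively. So \eqref{Eq:Mu} forces $\mu<8$, and $L$ is $A_5$, $A_6$, $A_7$ or $\mathrm{PSL}_2(7)$.

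For $\mathrm{PSL}_2(7)$ we have $\mu=7>2\cdot3^{1/2}7^{1/6}$, contradicting \eqref{Eq:Mu}. For $A_5$ and $A_6$ the odd part of $d$ is at least $3^\ell$, while $3^{1/2}5^{1/4}<3$. For $A_7$ it is at least $7^\ell$, while $3^{1/2}5^{1/4}7^{1/6}<7$. So these groups are impossible as well.
\end{proof}

\begin{lemma}\label{Lem:Cocycle}
Let $Q$ be a $2$-subgroup of $S_n$. There is no surjective map $c:Q\to D$ satisfying $c(qq')=c(q)^{q'}+c(q')$ for all $q,q'\in Q$.
\end{lemma}
\begin{proof}
Suppose that $c$ exists, and let $\Sigma\geq Q$ be a Sylow $2$-subgroup of $S_n$. Its order is $2^{n-s}$, where $s$ is the number of ones in the binary expansion of $n$. Since $|Q|\geq|D|$, we have $n=2m$ and $|\Sigma:Q|\leq2$, with $Q=\Sigma$ if $m$ is odd.

The group $\Sigma$ preserves a partition of $[n]$ into $m$ pairs, and contains the group $B$ generated by the corresponding transpositions. Identify the elements of $B$ with subsets of $[m]$ and with vectors in $\F_2^m$. For $b\subseteq[m]$, let $f(b)\in D$ be represented by the union of the pairs in $b$. Then $f(b)=f(b')$ if and only if $b'$ is $b$ or its complement. For $v\in D$, let $\pi(v)$ be the set of pairs on which $v$ is not constant. The map $\pi$ is linear and $\Sigma$-equivariant, its image consists of the $2^{m-1}$ even subsets of $[m]$, and its kernel is the image of $f$. Moreover,
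\[
v^b+v=f(b\cap\pi(v))\qquad(v\in D,\ b\in B).
\]
Put $B_0=B\cap Q$ and $w_q=\pi(c(q))$.

We claim that $w_b=\emptyset$ for all $b\in B_0$. The subspace $B_0$ has codimension at most one in $B$. So it is spanned by its elements of size at most two, and these cover all but at most one point of $[m]$. For two such elements $b,b'$, the relations $b^2=\id$ and $bb'=b'b$ give
\[
b\cap w_b=\emptyset,\qquad b'\cap w_b=b\cap w_{b'}.
\]
Hence $b'\cap w_b\subseteq b\cap w_b=\emptyset$. Thus $|w_b|\leq1$, and $w_b=\emptyset$ by parity. Since $b\mapsto w_b$ is linear on $B_0$, the claim follows. We can therefore write $c(b)=f(a_b)$ for $b\in B_0$.

Suppose that $m$ is odd. Then $b=[m]$ is central in $Q=\Sigma$. We may choose $a_b$ of even size, say $a_b=\pi(v)$. Then $b$ fixes $v$ in the action $(v,q)\mapsto v^q+c(q)$ of $Q$ on $D$. This action is transitive, so the central element $b$ fixes every point. Thus $v^b+v$ does not depend on $v$, which is false.

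Suppose that $m$ is even. Then the parity of $|a_b|$ is well defined and linear in $b$. Write it as $\langle u,b\rangle$, with $u\in\F_2^m$. For $q\in Q$ and $b\in B_0$, the identity $bq=qb^q$ gives $c(b^q)=c(b)^q+f(b^q\cap w_q)$. Taking parities,
\[
\langle u,b^q\rangle=\langle u^q,b^q\rangle+\langle w_q,b^q\rangle.
\]
Hence $w_q\in u+u^q+B_0^\perp$. All vectors $u^q$ have the same weight, so $w_q$ takes at most $2\binom m{m/2}$ values. This is less than $2^{m-1}$ for $m\geq10$, contradicting surjectivity.
\end{proof}

For $U\leq A_n\times A_n$, denote by $U_1,U_2$ its projections to the two factors and by $K_1,K_2$ its intersections with them. Recall that $U_1/K_1\cong U_2/K_2$ and $|U|=|U_2||K_1|$.

\begin{lemma}\label{Lem:Pairs}
Let $U\leq A_n\times A_n$ contain neither factor, and suppose that $U$ has at most two orbits on $A_n$, where $(a,b)$ acts by $x\mapsto a^{-1}xb$. Then $U_1,U_2\neq A_n$. If moreover $|U|\in\{n!/2,n!/4\}$, then $U_1$ and $U_2$ are not conjugate in $S_n$.
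\end{lemma}
\begin{proof}
If one projection is $A_n$, then $U=\{(a,a^g):a\in A_n\}$ for some $g\in S_n$. Its orbits correspond to the $A_n$-conjugacy classes in $A_ng^{-1}$, and there are more than two of these.

Now suppose that $|U|\in\{n!/2,n!/4\}$ and $U_2=U_1^g$. Then $|U|=|U_1||K_1|$, so $p_0$ divides $|U_1|$. If $U_1$ preserved a set $\Omega$ with $2\leq|\Omega|\leq n-2$, then $x\mapsto|\Omega^x\cap\Omega^g|$ would be constant on the orbits of $U$ and take at least three values. So $U_1$ has an orbit of length at least $n-1$, and $U_1=A_{n-1}$ by (F1). Then $|U|$ is $|A_{n-1}|$ or $|A_{n-1}|^2$, a contradiction.
\end{proof}

\section{Proof of main theorem}\label{Sec:Proof}
We first check that each of (a)--(e) prevents normality. In case (a), inversion is an automorphism of $\Gamma$ that conjugates $G$ to $\Lambda\neq G$. In cases (c) and (d), the characteristic subgroup $A_n$ of $G$ is not normal in $N$. Now suppose that $G$ is normal in $Y$. Then $[C_Y(A_n),G]\leq C_G(A_n)=1$, so (b) fails by Lemma~\ref{Lem:Centralizer}. Let $N$ be invariant. If $N\cap G=1$, then $[N,G]=1$ and $N$ is semiregular. Otherwise $\id\cdot N$ contains $A_n$, and only the identity of $Y_{\id}=\Aut(G,T)$ fixes $A_n$ pointwise. In both cases $N$ is faithful, so (e) fails.

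For the converse we need two lemmas on invariant subgroups.

\begin{lemma}\label{Lem:Product}
Let $W=M_1M_2$ be a faithful invariant central product of two quasisimple groups, with $Z(W)\leq\Lambda$. Suppose that $W/Z(W)=A_n\times A_n$, and that the subgroup $A_n$ of $G$ lies in $W$ and maps onto the diagonal. Let $U$ be the image of $W_{\id}$ in $A_n\times A_n$. Then:
\begin{itemize}
\item[\textup{(i)}] $Z(W)=1$.
\item[\textup{(ii)}] Up to interchanging the factors, $A_{n-k}\leq K_1\leq S_{n-k}\times S_k$ for some $1\leq k\leq5$, and $p_0$ does not divide $|U_2|$. If $G=A_n$, then $U_2$ is $k$-homogeneous.
\item[\textup{(iii)}] $\Gamma$ contains $K_{5,5}$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $W$ is faithful, $U$ contains neither factor. Since $A_n$ has at most two orbits on vertices, $U$ has at most two orbits on the cosets of the diagonal. So Lemma~\ref{Lem:Pairs} applies. Put $X=WG$ and $H=X_{\id}$, and note that $|X:W|\leq2$.

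We claim that $H$ normalizes $M_1$ and $M_2$. Otherwise $U_1$ and $U_2$ are conjugate in $S_n$, and the odd elements of $G=S_n$ interchange $M_1$ and $M_2$. As $G$ centralizes $Z(W)$, we get $Z(M_1)=Z(M_2)$, so $|Z(W)|\leq2$. Also $X=HW$, so $W$ is transitive and $|U|=|W|/n!=|Z(W)|\,n!/4$. This contradicts Lemma~\ref{Lem:Pairs}.

(i) Suppose that $Z(M_i)\neq1$. Then $M_i=2.A_n$, and $Z(M_i)=\langle\lambda_t\rangle$ for an involution $t\in G$. Since $\lambda_tt\in H$, the element $t$ normalizes $M_i$. It acts on $M_i/Z(M_i)=A_n$ as conjugation by the permutation $t$. Renumbering points, either $t=(1\,2)$, or $t$ has cycles $(1\,2)$ and $(3\,4)$. Let $y\in M_i$ be a lift of $(1\,2)(3\,4)$ in the first case and of $(1\,3)(2\,4)$ in the second. By (F5) we have $y^t=y\lambda_t$, contradicting Lemma~\ref{Lem:Sign}.

(ii) Conjugation on $W$ maps $H$ into $S_n\times S_n$; let $H_1,H_2$ be the projections of the image. As $|H_i:U_i|\leq2$, neither contains $A_n$. For $x\in A_n$, write $(x,\id)=hg$ with $h\in H$ and $g\in G$. Then $g$ normalizes both factors and acts as $(g,g)$. So $h$ acts as $(xg^{-1},g^{-1})$, and $x\in H_1H_2$. Therefore $H_1H_2$ is $A_n$ or $S_n$.

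By Theorem~\ref{Thm:Fact}(ii), we may assume that $A_{n-k}\leq H_1\leq S_{n-k}\times S_k$ and that $H_2$ is $k$-homogeneous. By (F1), the order of $H_2$ is prime to $p_0$. So is the order of $U_1/K_1\cong U_2/K_2$, whence $A_{n-k}\leq K_1$. If $G=A_n$, then $H_2=U_2$.

(iii) Write $A_{n-k}=\Alt(\Omega)$. Suppose first that $G$ normalizes $M_1$, and choose $t\in T$ with $\Omega^t\neq\Omega$. The stabilizers of the vertices $\id$ and $t$ in $M_1$ are $K_1$ and $K_1^t$. Take disjoint $5$-sets $F\subseteq\Omega$ and $F'\subseteq\Omega^t$, each with exactly four points in $\Omega\cap\Omega^t$, and put $B=\Alt(F)$ and $B'=\Alt(F')$ inside $M_1$. If instead $G$ interchanges $M_1$ and $M_2$, choose an odd $t\in T$, and put $B=\Alt(\Omega)\leq M_1$ and $B'=B^t\leq M_2$. Here $(M_1)_t=K_2^t$ and $(M_2)_{\id}=K_2$ have order prime to $p_0$.

In both cases $B$ fixes $\id$ and moves $t$, while $B'$ fixes $t$ and moves $\id$. They are commuting nonabelian simple groups, so Lemma~\ref{Lem:Biclique} gives a $K_{5,5}$.
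\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Local}]
Case (e) is Lemma~\ref{Lem:Unfaithful}. In case (d), use Lemma~\ref{Lem:Product} if $N$ is faithful and Lemma~\ref{Lem:Unfaithful} if it is not. In case (a), take noncommuting $s,t\in T$. Then $(\id,s,ts,t,\id)$ is a $4$-cycle, since $tst^{-1}\in T$.
\end{proof}

For the rest of this section, assume that (b) and (e) fail. By Lemma~\ref{Lem:Centralizer},
\begin{equation}\label{Eq:Cent}
C_Y(A_n)\leq\Lambda .
\end{equation}

\begin{lemma}\label{Lem:Nilpotent}
Every invariant nilpotent subgroup of $Y$ lies in $\Lambda$.
\end{lemma}
\begin{proof}
Otherwise, by \eqref{Eq:Cent}, there is an invariant $p$-subgroup $P$ that is not centralized by $A_n$. Choose $P$ minimal. If $[P,A_n]<P$, then $[P,A_n,A_n]=1$, and the three subgroups lemma gives $[P,A_n]=1$ because $A_n$ is perfect. Hence $P=[P,A_n]$.

Let $Z$ be maximal among the proper invariant normal subgroups of $P$. It is centralized by $A_n$, and so also by $[P,A_n]=P$. Thus $Z\leq Z(P)\cap\Lambda$. The quotient $V=P/Z$ is an irreducible $\F_pG$-module on which $A_n$ acts nontrivially, so its dimension $d$ is at least $n-2$. The orbit $Q=\id\cdot P$ is a $p$-subgroup of $S_n$, so
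\begin{equation}\label{Eq:Sylow}
|Q|\leq p^{(n-1)/(p-1)}.
\end{equation}

Suppose that $P$ is abelian. By Lemma~\ref{Lem:Faithful} it is semiregular, so $|Q|=|P|\geq p^d$. By \eqref{Eq:Sylow} and (F4), we have $p=2$ and $V=D$. For $q\in Q$, let $c(q)$ be the element of $P$ that maps $\id$ to $q$. Then $c(q)^{q'}$ maps $q'$ to $qq'$, so $c(qq')=c(q')c(q)^{q'}$. Reducing the bijection $c$ modulo $Z$ contradicts Lemma~\ref{Lem:Cocycle}.

So $P$ is nonabelian. Its derived subgroup $P'\leq Z$ is elementary abelian and is centralized by $G$. Composing the commutator map with a nonzero linear functional on $P'$ gives a nonzero invariant alternating form on $V$. This form is nondegenerate because $V$ is irreducible. Since $P_{\id}\cap Z=1$, the group $P_{\id}$ is abelian and embeds in $V$ as a totally isotropic subspace. Hence
\[
|Q|=|P:P_{\id}|\geq p^{1+d/2}\geq p^{n/2}.
\]
Now \eqref{Eq:Sylow} gives $p=2$ and $d\leq2n-4$, so $V=D$ by (F4). Distinct functionals give distinct forms, so $|P'|=2$. Thus $P'=\langle\lambda_t\rangle$ for an involution $t\in G$, and the commutator map is the dot product on $D$.

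We may assume that $(1\,2)$ is a cycle of $t$. Put $g=(1\,2)$ if $t$ is odd and $g=(1\,2)(4\,5)$ if $t$ is even, so that $g\in G$. Let $u\in P$ be a preimage of $e_1+e_3\in D$, where the $e_i$ are the standard basis vectors, and put $y=uu^g$. Since $e_1+e_3$ and $e_2+e_3$ have dot product $1$,
\[
y^g=u^gu=y\lambda_t.
\]
The image of $y$ in $D$ is $e_1+e_2$. So $a\mapsto y^{-1}y^a$ is a homomorphism from the perfect group $\Alt(\{3,\dots,n\})$ to the abelian group $Z$, and is therefore trivial. As $tg$ lies in this alternating group, $y^t=y^g=y\lambda_t$. This contradicts Lemma~\ref{Lem:Sign}.
\end{proof}

By Lemma~\ref{Lem:Nilpotent}, $A_n$ centralizes the Fitting subgroup of $Y$. The centralizer of the generalized Fitting subgroup is abelian, so some component $L_1$ of $Y$ is not centralized by $A_n$. Let $L_1,\dots,L_\ell$ be its $G$-conjugates, and put $N=L_1\cdots L_\ell$ and $Z=Z(N)$.

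By Lemma~\ref{Lem:Faithful}, $N$ is faithful, so Lemma~\ref{Lem:Index} applies to the image of $N_{\id}$ in $N/Z$. The index of this image divides $|\id\cdot N|$, and hence divides $n!$. Therefore $\ell<n$. It follows that $A_n$ normalizes each $L_i$, and so $\ell\leq2$. Outer automorphism groups of simple groups are solvable, so $A_n$ acts on $N/Z$ by inner automorphisms. This defines a $G$-equivariant homomorphism $\theta:A_n\to N/Z$. Each coordinate $\theta_i:A_n\to L_i/Z(L_i)$ is injective, since an automorphism of a quasisimple group is determined by its action on the simple quotient. There are three cases.

\begin{itemize}
\item[I.] Suppose that $A_n\not\leq N$ or $\ell=2$. Then (d) holds.

\begin{proof}
If $A_n\not\leq N$, let $M_1$ be the derived subgroup of the preimage of $\theta(A_n)$ in $N$. It is quasisimple and invariant, it meets $A_n$ trivially, and $A_n$ induces all its inner automorphisms and no others. Put $W=M_1A_n$. Then $W=M_1C_W(M_1)$ and $C_W(M_1)/Z(M_1)\cong A_n$. So $W=M_1M_2$, where $M_2=C_W(M_1)'$ is quasisimple.

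If $A_n\leq N$ and $\ell=2$, let $M_i$ be the derived subgroup of the preimage of $\theta_i(A_n)$ in $L_i$, and put $W=M_1M_2$. Then $A_n\leq WZ$, so $A_n\leq W$ because $A_n$ is perfect.

In both cases $W$ is an invariant central product of two quasisimple groups, and $A_n$ projects isomorphically onto both factors of $W/Z(W)$. By Lemmas~\ref{Lem:Faithful} and~\ref{Lem:Nilpotent}, $W$ is faithful and $Z(W)\leq\Lambda$. Lemma~\ref{Lem:Product} gives $W=A_n\times A_n$, so $WG$ is as in (d).
\end{proof}

\item[II.] Suppose that $\ell=1$ and $A_n<N$. Then either (a) holds, or $N$ is as in (c) and is normal in $Y$.

\begin{proof}
Put $X=NG$, $H=X_{\id}$ and $C=C_X(N)$. By \eqref{Eq:Cent}, $C$ is central in $X$ and meets $G$ and $H$ trivially. The group $\overline X=X/C$ is almost simple with socle $\overline N\cong N/Z$, and $\overline X=\overline H\,\overline G$. If $\overline H$ or $\overline G$ contained the socle, then taking derived subgroups would give $N\leq H$ or $N\leq A_n$. Both are impossible. By Theorem~\ref{Thm:Fact}, we have $\overline N=A_m$ with $m>n$, and one of the following two possibilities occurs.

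Suppose that $A_{m-k}\leq\overline G\leq S_{m-k}\times S_k$ and $\overline H$ is $k$-homogeneous. Then $A_n$ maps onto $A_{m-k}$, so $m=n+k$. By (F5), $2.A_m$ does not split over this subgroup, so $N=A_m$. We have
\[
|\overline H|=|X:G|\geq\tfrac12\,m(m-1)\cdots(m-k+1).
\]
A $5$-homogeneous group of degree $m$ is $4$-homogeneous, so (F2) gives $k\leq3$. Thus $N$ is as in (c). Any other $Y$-conjugate of the component $N$ would centralize $N$ and so lie in $\Lambda$. This is impossible, as $|N|>n!$.

Suppose instead that $A_{m-k}\leq\overline H\leq S_{m-k}\times S_k$ and $\overline G$ is $k$-homogeneous. By (F2), $k=1$. The subgroup $H'\leq N$ maps isomorphically onto $A_{m-1}$, so again $N=A_m$, and $N$ acts naturally on each of its orbits. If $N$ is transitive, then $\Gamma$ is complete and (a) holds.

Otherwise $G=S_n$ and the orbits of $N$ are the two cosets of $A_n$. The orbits of $N_{\id}$ are then $\{\id\}$, $A_n\setminus\{\id\}$, $\{t\}$ and $A_nt\setminus\{t\}$, for some odd $t$, and $T$ is a union of some of these. Choose $a\in A_n$ not commuting with $t$. Then (b) holds with $b=tat^{-1}$, contrary to our assumption.
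\end{proof}

\item[III.] Suppose that $N=A_n$. Then either (a) holds or $\Gamma$ is normal.

\begin{proof}
Suppose that $N^y\neq N$ for some $y\in Y$. Distinct components commute, so $N^y\leq\Lambda$ by \eqref{Eq:Cent}. Hence $G$ centralizes $N^y$, and $G^{y^{-1}}\leq C_Y(N)\leq\Lambda$. Comparing orders gives $\Lambda\leq Y$, which is (a).

Otherwise $A_n$ is normal in $Y$, and we are done if $G=A_n$. If $G=S_n$, then $G$ induces every automorphism of $A_n$, so $Y=G\,C_Y(A_n)$. By \eqref{Eq:Cent}, $G$ is normal in $Y$.
\end{proof}
\end{itemize}

So a nonnormal Cayley graph for which (b) and (e) fail satisfies (a), (c) or (d). This proves Theorem~\ref{Thm:Main}.

\section{Proofs of the corollaries}\label{Sec:Cor}
\subsection{Graphs without $4$-cycles}
\begin{proof}[Proof of Corollary~\ref{Cor:Girth}]
Since $T$ lies in no proper subgroup, Proposition~\ref{Prop:Local} excludes (a), (d) and (e). This gives (i). If (b) also fails, then Cases II and III provide a normal subgroup $N=A_{n+k}$ of $Y$, with $0\leq k\leq3$, in which $A_n$ is the pointwise stabilizer of $k$ points. By \eqref{Eq:Cent} we have $C_Y(N)\leq\Lambda$, and (ii) follows from $\Aut(N)=S_{n+k}$.

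For (iii), let $\phi:\Cay(A_n,T')\to\Gamma$ be an isomorphism. Applying the above to $T'$, we see that $G^\phi$ lies in the same way in a normal alternating subgroup $N_1$ of $Y$. If $N_1\neq N$, then $N_1\leq C_Y(N)\leq\Lambda$, so $\Lambda\leq Y$ and (a) holds, which is impossible. Hence $N_1=N$, and $G^\phi$ is conjugate to $G$ in $N$. After composing $\phi$ with an element of $Y$, we may assume that it normalizes $G$ and fixes $\id$. Then $\phi$ is an automorphism of $A_n$ taking $T'$ to $T$. The converse is clear.
\end{proof}

\subsection{Graphs generated by $3$-cycles}
Let $G=A_n$ and let $T$ consist of $3$-cycles. For a $4$-set $F$, write $V_F$ for the Klein four-group in $\Alt(F)$. We use two elementary facts. A group generated by $3$-cycles is the direct product of the alternating groups on its orbits. If a product of two $3$-cycles has even order, then it is a double transposition whose support contains the supports of both factors.

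\begin{proof}[Proof of Corollary~\ref{Cor:Three}]
The set of all $3$-cycles satisfies (a). Suppose that $T$ splits, and let $b_i$ be the transposition with support $P_i$. For $x\in A_n$, define the even permutation
\[
\gamma(x)=\prod_i b_i^{\,|U_i^x\cap P_1|}
\]
and put $\phi(x)=\gamma(x)x$. As $\gamma(\phi(x))=\gamma(x)$, the map $\phi$ is an involution. If $t\in T$ is supported in a part, then $\gamma(tx)=\gamma(x)$. If $t$ is supported in $P_i\cup P_j$, then $\gamma(tx)$ is $\gamma(x)$ or $\gamma(x)b_ib_j$. In both cases $\gamma(tx)t\gamma(x)^{-1}\in T$, so $\phi\in Y$.

If $\Gamma$ were normal, then $\phi$, which fixes $\id$, would be conjugation by some $g\neq\id$ in $S_n$. Since $\phi$ fixes $\Alt([n]\setminus P_1)$ pointwise, $g=b_1$. But $\phi$ also fixes every $x$ with $P_2^x=P_1$, and such an $x$ does not commute with $b_1$. So $\Gamma$ is not normal.

Conversely, suppose that $\Gamma$ is not normal and that $T$ is not the set of all $3$-cycles. We show in five steps that $T$ splits.

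\medskip\noindent\emph{Step 1: condition \textup{(e)} holds.}
We must exclude (c) and (d). In case (c), the stabilizer $H$ is sharply $k$-transitive, so its nonidentity elements move more than $n$ points. For $t\in T$ and $h\in H$, write $th=h't'$ with $h'\in H$ and $t'\in T$. Then $h'^{-1}h=t'(t^h)^{-1}$ moves at most six points, so $t^h=t'$. Thus $H$ normalizes $A_n$, which is absurd.

In case (d), the stabilizer is the group $U$ of Lemma~\ref{Lem:Product}. If $k=1$, then $U_2$ is transitive of order $|U|/|K_1|=n$. If $k\geq2$, then $U_2$ is primitive and (F3) applies. In either case, nonidentity elements of $U_2$ move more than six points. For $t\in T$ and $a\in K_1$, write $(t,t)(a,\id)=(a',b')(t',t')$ with $(a',b')\in U$ and $t'\in T$. Then $b'=tt'^{-1}$, so $b'=\id$ and $tat^{-1}=a'\in K_1$. Thus $K_1$ is normal in $A_n$, again a contradiction.

\medskip\noindent\emph{Step 2: the group $N$ in \textup{(e)} is an elementary abelian $2$-group.}
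Take $Q$, $K$, an element $t\in T\setminus K$ and a subgraph $K_{r,r}$ as in Proposition~\ref{Prop:Local}. Let $q\in Q\setminus\{\id\}$ and $t'\in Qt\setminus\{t\}$ be vertices of this subgraph. Then $t'$, $qt^{-1}$ and $qt'^{-1}$ are $3$-cycles. The group $Q$ contains $q$ and $t't^{-1}$, but neither $t$ nor $t'$. Each possibility with $q$ of odd order leads to the contradiction $t\in Q$:
\begin{itemize}
\item If $q$ is a product of two disjoint $3$-cycles, then $q=tt'$, and $t=q^{-1}t't^{-1}$.
\item If $q$ is a $5$-cycle, then $\langle q\rangle$ permutes its five factorizations into two $3$-cycles transitively. So $t'=t^u$ with $\id\neq u\in\langle q\rangle$. Then $Q$ contains $u$ and $tut^{-1}=ut't^{-1}$, which generate the alternating group on the support of $q$.
\item If $q$ is a $3$-cycle, then $t$ and $t'$ each move exactly one point outside its support. If these points coincide, then $t,t'\in V_Fq^{-1}$ for a $4$-set $F$, and $\langle q,t't^{-1}\rangle=\Alt(F)$. If they differ, then $\langle q,t't^{-1}\rangle$ is transitive on the five points involved, so it is the alternating group on them.
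\end{itemize}
Hence $q$ is a double transposition, with support $F$ say. The common neighbors of $\id$ and $q$ in $Qt$ lie in one coset of the proper subgroup $Q\cap\Alt(F)$ of $\Alt(F)$. So $r\leq4$ and $N$ is abelian. As $|Q|$ is even, $N$ is a $2$-group.

\medskip\noindent\emph{Step 3: jumps.}
Since $N$ is not semiregular, $[N,G]\neq1$. Replace $N$ by $[N,G]$, and let $Q=\id\cdot N$ for this new group. Then $Q$ is a nontrivial $2$-group, and $N=[N,G]$ because $G$ is perfect. For $v\in N$, define $\gamma_v:G\to Q$ by $x\cdot v=\gamma_v(x)x$. For $t\in T$, call the elements $\delta=\gamma_v(x)^{-1}\gamma_v(tx)$ the \emph{jumps at $t$}. As $v$ preserves adjacency,
\begin{equation}\label{Eq:Jump}
\gamma_v(x)\,\delta t\,\gamma_v(x)^{-1}\in T.
\end{equation}
So a nonidentity jump at $t$ is a double transposition whose support contains that of $t$.

The jumps generate $Q$. Otherwise they lie in a subgroup $R$ of index two, and by connectivity $\gamma_v(x)R$ does not depend on $x$. This defines a $G$-invariant homomorphism from $N$ onto $Q/R$, contrary to $N=[N,G]$.

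Say that a $4$-set $F$ \emph{covers} a $3$-cycle $t$ if $t\in\Alt(F)$ and $Q\cap V_F\neq1$. At most one set covers $t$, since two double transpositions whose supports share exactly three points do not generate a $2$-group. If $F$ covers $t$, then the $3$-cycles in $Qt$ form the set $(Q\cap V_F)t$. If $t$ is not covered, it is the only $3$-cycle in $Qt$. The same holds for left cosets. By Lemma~\ref{Lem:Unfaithful},
\begin{equation}\label{Eq:Equit}
|T\cap Qt|=|T\cap tQ|=|T\cap Qt^q|\qquad(q\in Q).
\end{equation}
For $t\in T$, this has two consequences.
\begin{itemize}
\item[(A)] If $t$ is not covered, then $t^q\in T$ for all $q\in Q$.
\item[(B)] If $F$ covers $t$ and $Q\cap V_F=\{\id,\delta\}$, then $T\cap V_Ft$ is either $\{t,t^\delta\}$ or the whole coset $V_Ft=\{t,\delta t,t\delta,t^\delta\}$.
\end{itemize}

\medskip\noindent\emph{Step 4: $Q$ contains no group $V_F$.}
Suppose that $V_F\leq Q$. For a jump $\delta$, the orbit of the $2$-group $\langle V_F,\delta\rangle$ containing $F$ has at most six points, so it equals $F$. Hence $Q$ preserves $F$, and acts on it inside a dihedral group of order eight. Let $\chi$ be the character of order two of this dihedral group that is trivial on its two transpositions. Viewed as a character of $Q$, it is nontrivial on $V_F$, and trivial on all jumps at elements of $T\setminus\Alt(F)$.

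Put $J=\langle T\setminus\Alt(F)\rangle$. Choose $t\in T$ moving points both inside and outside $F$, and let $q\in V_F$. If $t^q$ is not covered, then $t^q\in J$ by (A). If $F'$ covers $t^q$, then $|F\cap F'|=2$ and $|Q\cap V_{F'}|=2$, since $Q$ preserves $F$. By \eqref{Eq:Equit} and (B), $T$ contains two $3$-cycles on $F'$ with different supports, so $t^q\in\Alt(F')\leq J$. Thus $F$ lies in one orbit of $J$. Consequently $J$ is transitive, and $J=A_n$. It follows that each function $\chi\circ\gamma_v$ is constant. So $\chi$ is trivial on all jumps, a contradiction.

\medskip\noindent\emph{Step 5: the partition.}
Suppose that two jumps have $2$-cycles sharing exactly one point. The $2$-group they generate then has an orbit $F$ of length four. One jump has support $F$, and the other is either a different element of $V_F$ or conjugates the first to one. This contradicts Step~4. So the distinct $2$-cycles $b_1,b_2,\dots$ of jumps have disjoint supports $P_1,P_2,\dots$, and $Q\leq\langle b_1,b_2,\dots\rangle$.

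If $t\in T$ is covered, then the covering set is some $P_i\cup P_j$. One of $b_i,b_j$ inverts $t$, and $t^{b_ib_j}\in T$ by (B). Together with (A), this shows that $Q$ normalizes $T$. Define a graph on the indices $i$ by joining $i$ and $j$ when $b_ib_j$ is a jump. For each edge $ij$, it follows from \eqref{Eq:Jump}, (B) and $T=T^{-1}$ that $T$ contains the set $E_{ij}$ of all eight $3$-cycles on $P_i\cup P_j$. Let $\Delta$ be a connected component of this graph; it has at least two vertices. Let $T^*$ be obtained from $T$ by deleting the sets $E_{ij}$ for all edges $ij$ of $\Delta$.

We claim that no orbit $O$ of $\langle T^*\rangle$ meets both $P_i$ and $P_j$ for distinct $i,j\in\Delta$. Otherwise, let $l$ be the neighbor of $i$ on a shortest path from $i$ to $j$ in $\Delta$. Let $J$ be generated by the elements of $T$ that lie in no set $E_{ii'}$ with $ii'$ an edge. The exponent of $b_i$ in $\gamma_v(x)$ is unchanged when $x$ is multiplied on the left by an element of $J$. The orbit $O'\supseteq O$ of $J$ meets both $P_i$ and $P_l$. It contains the support of an element of $T^*$, and hence a point fixed by $b_ib_l$. Since $b_ib_l$ normalizes $J$, it preserves $O'$. Therefore $P_i\cup P_l\subseteq O'$ and $E_{il}\subseteq J$. But then $b_ib_l$ cannot be a jump, a contradiction.

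For $i\in\Delta$, let $U_i$ be the union of the orbits of $\langle T^*\rangle$ that meet $P_i$. These sets are disjoint by the claim, and they cover $[n]$ because $\langle T\rangle$ is transitive. Every element of $T$ is supported in some $U_i$, or lies in $E_{ij}$ for an edge $ij$ of $\Delta$. Finally, $b_i$ preserves all these sets $E_{jj'}$ and centralizes the elements supported in other parts. On elements supported in $U_i$ it acts as $b_ib_l\in Q$, where $l$ is any neighbor of $i$. Hence $b_i$ normalizes $T$, and $T$ splits.
\end{proof}

\end{document}
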